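\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{Rem}{Remark}[section]
\newtheorem{Example}{Example}[section]
\numberwithin{equation}{section}
\def\bbe{\mathbb E}
\def\bbp{\mathbb P}
\def\bbr{\mathbb R}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{On the Limiting Shape Theorem for Markov Random Words:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Let a random word be produced by an irreducible Markov chain on a
finite ordered alphabet. Houdr\'e and Litherland showed that, for stationary
aperiodic chains, the centered and scaled shape of its RSK Young diagram
converges to an explicit maximal functional of a multidimensional Brownian
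motion. We give a short proof of this theorem. It rests on one inequality,
valid for every word, which compares the shape with the same functional
evaluated at the centered letter counts. Neither stationarity nor
aperiodicity is needed.
\end{abstract}

\section{Introduction}

The Robinson--Schensted--Knuth (RSK) correspondence attaches to a word on $m$
ordered letters a Young diagram with at most $m$ rows. When the letters are
independent and uniform, the fluctuations of the row lengths are
asymptotically those of the eigenvalues of a traceless $m\times m$ GUE matrix.
This goes back to Kerov~\cite{Ke}, and was found again by Tracy and
Widom~\cite{TW} for the top row and by Johansson~\cite{Jo} for all the rows.
Independent non-uniform letters were treated by Its, Tracy and
Widom~\cite{ITW} and by Houdr\'e and Litherland~\cite{HL1} for the top row,
and by Houdr\'e and Xu~\cite{HX} for the whole diagram.

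For Markov words, Kuperberg~\cite{Ku} conjectured that the GUE limit persists
when the transition matrix is cyclic, and Chistyakov and G\"otze~\cite{ChG}
confirmed this for two letters. Houdr\'e and
Litherland~\cite[Theorem~3.2]{HL} then determined the limit for every
stationary, irreducible, aperiodic chain, as a maximal functional of
correlated Brownian motions. The question of when this limit is the spectrum
of a Gaussian matrix has recently been studied by Houdr\'e and
Kidonakis~\cite{HK}. Our purpose is to simplify the proof of the limit theorem
itself.

We keep the plan of \cite{HL}: write the total length of the first $r$ rows as
a maximum, restrict the maximum to the configurations of largest drift, and
apply an invariance principle. Most of the work in \cite{HL} goes into the
second step. There, the configurations of largest drift are put in bijection
with a smaller polytope by cutting and reordering families of intervals. The
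other configurations are removed with an auxiliary drift, a family of enlarged
parameter sets and three successive limits.

Both arguments can be avoided by recording, at each position of the word, only
the \emph{set} of $r$ letters being collected. These sets increase in a partial
order. A set of less than maximal stationary mass can therefore be overwritten
by a neighboring set of maximal mass, and transitivity keeps the configuration
admissible. The letters common to all sets of maximal mass cancel from the
definition of the order, and this produces the smaller polytope. What results
is a deterministic inequality, from which the theorem follows, for all rows at
once, by a single passage to the limit.

Several ingredients are borrowed. Proposition~\ref{paths} is the classical
non-intersecting path form of Greene's theorem. It is equivalent to
\cite[Theorem~3.1]{HL}, and it appears in the language of ordered subsets in
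the work of Johnson and Kambites on plactic monoids~\cite[Section~2]{JK}. We
prove it by a variant of patience sorting (see~\cite{AD}). The closest
precedent we know for our inequality is due to Deslandes and
Houdr\'e~\cite[Lemma~2.3]{DH} who, for the top row and independent letters,
hand the time spent on less probable letters over to a most probable one. For
independent letters with distinct probabilities, Bufetov~\cite{Bu} obtains the
central limit theorem by comparing row lengths with letter counts. Finally, our
treatment of the letter counts is the standard martingale method of Gordin and
Lif\v{s}ic~\cite{GL}, and the covariance formula it gives is
classical~\cite{KS}.

Section~2 proves the deterministic inequality, and Section~3 deduces the limit
theorem. Besides basic facts on finite Markov chains, they use three standard
results, each stated where it is needed: Greene's theorem, the martingale
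invariance principle and Skorokhod's representation theorem. No result of
\cite{HL} is used. Section~4 lists a few by-products.

\section{Combinatorics}

Throughout this section, $X_1\cdots X_n$ is a fixed word on the alphabet
$\{1<\cdots<m\}$, and $1\le r\le m$. Let $R^1_n\ge\cdots\ge R^m_n\ge0$ be the
row lengths of its RSK diagram, and let $V^r_n=R^1_n+\cdots+R^r_n$. Greene's
theorem (\cite{Gr}, \cite[Chapter~3]{Fu}) states that $V_n^r$ is the largest
total length of $r$ disjoint, possibly empty, weakly increasing subsequences of
the word.

Call a set $C=\{c_1<\cdots<c_r\}$ of $r$ letters a \emph{column}, and write
$C\preceq C'$ if $c_j\le c'_j$ for all $j$. Since $c_j\le\ell$ exactly when
$|C\cap[1,\ell]|\ge j$,
\begin{equation}\label{order}
C\preceq C'\quad\Longleftrightarrow\quad
|C\cap[1,\ell]|\ge|C'\cap[1,\ell]|\ \text{ for all }\ell .
\end{equation}
A \emph{path} is a sequence of columns $C_1\preceq\cdots\preceq C_n$, and its
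\emph{score} is the number of positions $i$ with $X_i\in C_i$.

\begin{proposition}\label{paths}
The largest score of a path is $V^r_n$.
\end{proposition}

\begin{proof}
Given a path, the positions $i$ at which $X_i$ is the $j$th smallest element of
$C_i$ form a weakly increasing subsequence. These $r$ subsequences are
disjoint, so the score is at most $V_n^r$.

Conversely, let $A$ be a set of $V^r_n$ positions which is a union of $r$
weakly increasing subsequences. Place tokens $1,\dots,r$ on the letters
$1,\dots,r$. At step $i=1,\dots,n$, do nothing if $i\notin A$; if $i\in A$,
move to $X_i$ the highest token lying at or below $X_i$. Let $C_i$ be the set of
occupied letters after step $i$. Tokens never go down, meet or cross, so this
gives a path of score at least $|A|$, provided a token is always available.

Suppose that none is available at step $i_1$, for the first time. Then the
following holds for $j=1$:
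\begin{equation}\label{stuck}
i_j\in A,\quad X_{i_j}\ge j,\quad
\text{token $j$ is strictly above $X_{i_j}$ just before step $i_j$.}
\end{equation}
If \eqref{stuck} holds, token $j$ has left the letter $j$. It was thus moved to
its current place at a step $i_{j+1}<i_j$, with $i_{j+1}\in A$ and
$X_{i_{j+1}}>X_{i_j}$. If $j<r$, the rule shows that token $j+1$ was then
strictly above $X_{i_{j+1}}$, so \eqref{stuck} holds for $j+1$. The positions
$i_{r+1}<\cdots<i_1$ of $A$ therefore carry strictly decreasing letters. This is
impossible, since two of them lie in the same weakly increasing subsequence.
\end{proof}

Now fix a probability vector $\pi=(\pi_1,\dots,\pi_m)$. Let $a^\ell_k$ count the
letters $\ell$ in $X_1\cdots X_k$, and set
\[
T_k=(a^\ell_k-k\pi_\ell)_{1\le\ell\le m},\qquad
B_n(t)=\frac{T_{\lfloor nt\rfloor}}{\sqrt n},\quad 0\le t\le 1 .
\]
The following notation is that of \cite{HL}. The permutation $\tau$ lists the
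letters by decreasing probability, tied letters being listed in increasing
order, and
\[
\nu_r=\sum_{i=1}^r\pi_{\tau(i)},\qquad
m_r=\#\{\ell:\pi_\ell>\pi_{\tau(r)}\},\qquad
d_r=\#\{\ell:\pi_\ell=\pi_{\tau(r)}\}.
\]
For $1\le s\le d$, the polytope $I_{s,d}$ consists of the arrays
$(t_{j,\ell})_{1\le j\le s,\,0\le\ell\le d}$ such that, whenever the indices are
in range,
\begin{equation}\label{polytope}
\begin{gathered}
t_{j,\ell-1}\le t_{j,\ell},\qquad t_{j+1,\ell+1}\le t_{j,\ell},\\
t_{j,\ell}=0\ \text{ for }\ell<j,\qquad
t_{j,\ell}=1\ \text{ for }\ell\ge d-s+j .
\end{gathered}
\end{equation}
From now on $s=r-m_r$ and $d=d_r$. For a bounded function
$f=(f^1,\dots,f^m):[0,1]\to\bbr^m$, let
\begin{equation}\label{Phi}
\Phi_r(f)=\sum_{i=1}^{m_r}f^{\tau(i)}(1)
+\sup_{I_{s,d}}\sum_{j=1}^{s}\sum_{\ell=j}^{d-s+j}
\Bigl(f^{\tau(m_r+\ell)}(t_{j,\ell})-f^{\tau(m_r+\ell)}(t_{j,\ell-1})\Bigr).
\end{equation}
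The supremum is attained if $f$ is continuous or takes finitely many values.
Write $\|\cdot\|$ for the $\ell^1$ norm on $\bbr^m$. Counting the terms in
\eqref{Phi} gives
\begin{equation}\label{Lip}
|\Phi_r(f)-\Phi_r(g)|\le 3m^2\sup_{0\le t\le1}\|f(t)-g(t)\| .
\end{equation}

The mass $\pi(C)=\sum_{\ell\in C}\pi_\ell$ of a column is at most $\nu_r$. Call
$C$ \emph{heavy} if $\pi(C)=\nu_r$.

\begin{proposition}\label{heavy}
The largest score of a path made of heavy columns is
$n\nu_r+\sqrt n\,\Phi_r(B_n)$.
\end{proposition}

\begin{proof}
The heavy columns are the sets $H\cup K$, where
$H=\{\tau(1),\dots,\tau(m_r)\}$ and $K$ consists of $s$ of the $d$ tied letters
$\tau(m_r+1)<\cdots<\tau(m_r+d)$. The contribution of $H$ cancels in
\eqref{order}, so $H\cup K\preceq H\cup K'$ if and only if $K\preceq K'$. Write
the $j$th smallest element of $K_i$ as $\tau(m_r+c_j(i))$. A path
$(H\cup K_i)_{i\le n}$ is then the same thing as $s$ nondecreasing maps
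$c_1<\cdots<c_s$ from $\{1,\dots,n\}$ to $\{1,\dots,d\}$.

Encode $c_j$ by the nondecreasing sequence
$k_{j,\ell}=\#\{i:c_j(i)\le\ell\}$, $0\le\ell\le d$, so that $c_j(i)=\ell$ for
$k_{j,\ell-1}<i\le k_{j,\ell}$. The condition $c_j<c_{j+1}$ reads
$k_{j+1,\ell+1}\le k_{j,\ell}$ for $0\le\ell<d$. The resulting bounds
$j\le c_j\le d-s+j$ read $k_{j,\ell}=0$ for $\ell<j$ and $k_{j,\ell}=n$ for
$\ell\ge d-s+j$. By \eqref{polytope}, the arrays so obtained are the integer
points of $nI_{s,d}$, that is, the arrays $(\lfloor nt_{j,\ell}\rfloor)$ with
$t\in I_{s,d}$. The score of the path is
\[
\sum_{i=1}^{m_r}a^{\tau(i)}_n+\sum_{j=1}^{s}\sum_{\ell=j}^{d-s+j}
\Bigl(a^{\tau(m_r+\ell)}_{k_{j,\ell}}-a^{\tau(m_r+\ell)}_{k_{j,\ell-1}}\Bigr).
\]
Substitute $a_k^\ell=k\pi_\ell+T^\ell_k$. The linear terms add up to
$n\pi(H)+ns\pi_{\tau(r)}=n\nu_r$, and the maximum of what remains is
$\sqrt n\,\Phi_r(B_n)$.
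\end{proof}

It remains to bound what is lost by using only heavy columns. Choose
$\delta>0$, depending only on $\pi$, such that the masses of any two sets of
letters are either equal or at least $\delta$ apart, and let
\begin{equation}\label{Delta}
\Delta_n=\max_{0\le u\le v\le n}\bigl(\|T_v-T_u\|-\delta(v-u)\bigr).
\end{equation}
Taking $u=v$ shows that $\Delta_n\ge0$.

\begin{theorem}\label{ineq}
For every word of length $n$ and every $1\le r\le m$,
\begin{equation}\label{key}
0\le\frac{V^r_n-n\nu_r}{\sqrt n}-\Phi_r(B_n)\le m^2\,\frac{\Delta_n}{\sqrt n}.
\end{equation}
\end{theorem}

\begin{proof}
The first inequality follows from the two propositions. For the second, take a
path of score $V^r_n$ and split it into maximal runs of equal columns. The sum
of the letters of a column increases strictly from one run to the next, so
there are at most $m^2$ runs.

Overwrite each non-heavy column by the last heavy column before it or, failing
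that, by the first heavy column after it. (If the path has no heavy column, use
one fixed heavy column throughout.) As $\preceq$ is transitive, the result is a
path, and it is made of heavy columns. On a modified run $u<i\le v$, a single
non-heavy column $C$ has been replaced by a single heavy column $C'$, and the
score has dropped by
\[
\sum_{\ell\in C}(T^\ell_v-T^\ell_u)-\sum_{\ell\in C'}(T^\ell_v-T^\ell_u)
-\bigl(\pi(C')-\pi(C)\bigr)(v-u)\le\Delta_n .
\]
The new score is thus at least $V^r_n-m^2\Delta_n$, and
Proposition~\ref{heavy} concludes.
\end{proof}

\begin{Example}
Let $m=4$, $r=2$ and $\pi_2>\pi_1=\pi_4>\pi_3$, so that the heavy columns are
$12$ and $24$. A path whose runs carry the columns $12,13,14,24,34$ is turned
into one carrying $12,12,12,24,24$ on the same intervals. The most probable
letter, $2$, is collected first by the second subsequence and later by the
first. Such exchanges must be tracked if the subsequences are followed one by
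one, but not if one works with sets.
\end{Example}

\section{The Limiting Shape}

Let now $(X_n)_{n\ge0}$ be an irreducible homogeneous Markov chain on
$\{1,\dots,m\}$, with transition matrix $P$ and an arbitrary initial law, and
let the row vector $\pi$ be its stationary distribution. Let $\Pi=\diag(\pi)$,
and let $E$ be the matrix all of whose rows equal $\pi$. The matrix $I-P+E$ is
invertible. Indeed, if it annihilates $x$, multiplying by $\pi$ gives
$\pi x=0$; then $Px=x$, so $x$ is constant, hence zero. Set
\begin{equation}\label{Sigma}
Z=(I-P+E)^{-1},\qquad \Sigma=\Pi Z+Z^T\Pi-\Pi-\pi^T\pi .
\end{equation}
From $\pi(I-P+E)=\pi$ we get $\pi Z=\pi$, and so $(I-P)Z=I-E$.

We use the martingale invariance principle in the following special case
of~\cite[Chapter~7, Theorem~1.4]{EK}. Let $(\xi_i)$ be uniformly bounded
martingale differences for a filtration $({\cal G}_i)$, viewed as row vectors
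in $\bbr^m$. Assume that $n^{-1}\sum_{i\le n}\bbe(\xi_i^T\xi_i\mid{\cal G}_{i-1})$
converges almost surely to a constant, possibly singular, matrix $Q$. Then
$n^{-1/2}\sum_{i\le nt}\xi_i$ converges in law, in the Skorokhod space
$D([0,1],\bbr^m)$, to a centered Brownian motion with covariance matrix $tQ$.

\begin{proposition}\label{fclt}
In $D([0,1],\bbr^m)$, $B_n\Longrightarrow B$, where $B$ is a centered Brownian
motion with covariance matrix $t\Sigma$.
\end{proposition}

\begin{proof}
Let $W_i$ be the row vector $({\bf 1}_{\{X_i=\ell\}})_{1\le\ell\le m}$. Summing
the identities $W_i-\pi=W_i(I-P)Z$ gives
\begin{equation}\label{mart}
T_k=\sum_{i=1}^k\xi_i+(W_0-W_k)PZ,\qquad \xi_i=(W_i-W_{i-1}P)Z .
\end{equation}
The term $(W_0-W_k)PZ$ is uniformly bounded. The $\xi_i$ are uniformly bounded
martingale differences for ${\cal G}_i=\sigma(X_0,\dots,X_i)$ and, since
$W_i^TW_i=\diag(W_i)$,
\[
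\bbe(\xi_i^T\xi_i\mid{\cal G}_{i-1})
=Z^T\bigl(\diag(W_{i-1}P)-P^T\diag(W_{i-1})P\bigr)Z .
\]
By the ergodic theorem, the averages of the $W_i$ converge almost surely to
$\pi$, so the averages of these matrices converge to
$Z^T\Pi Z-(PZ)^T\Pi(PZ)$. Now $PZ=Z-(I-E)$, and the symmetric matrix
$\Gamma=\Pi-\pi^T\pi$ equals both $\Pi(I-E)$ and $(I-E)^T\Pi(I-E)$. The limit is
therefore $\Gamma Z+Z^T\Gamma-\Gamma$, which is $\Sigma$ because $\pi Z=\pi$.
\end{proof}

We can now state the theorem of Houdr\'e and Litherland.

\begin{theorem}\label{main}
Let $(X_n)_{n\ge0}$ be an irreducible homogeneous Markov chain on
$\{1<\cdots<m\}$, with stationary distribution $\pi$ and any initial law. Let
$V^r_n$ be the total length of the first $r$ rows of the RSK diagram of
$X_1\cdots X_n$. Then
\begin{equation}\label{limit}
\left(\frac{V^r_n-n\nu_r}{\sqrt n}\right)_{1\le r\le m}
\Longrightarrow\bigl(\Phi_r(B)\bigr)_{1\le r\le m},
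\end{equation}
where $\Phi_r$ is given by \eqref{Phi} and $B$ is a centered Brownian motion
with covariance matrix $t\Sigma$, with $\Sigma$ as in \eqref{Sigma}.
\end{theorem}

\begin{Rem}
This contains Theorem~3.2 of \cite{HL} in full, as the following two
identifications show.

(i) Writing $B^\ell=\sigma_\ell\tilde B^\ell$, with
$\sigma_\ell^2=\Sigma_{\ell,\ell}$, turns $\Phi_r(B)$ term by term into the
variable $V^r_\infty$ of that theorem. (The inequality in the displayed
definition of $m_r$ is misprinted in the arXiv version of \cite{HL}. Our $m_r$
is the intended one, described in Remark~3.2 there.)

(ii) In \cite{HL} the chain is aperiodic, with Jordan decomposition
$P=S^{-1}\diag(1,\tilde\Lambda)S$, and the covariance matrix is written as
\[
\Pi+\Pi(S^{-1}DS)+(S^{-1}DS)^T\Pi,\qquad
D=\diag\bigl(-1/2,\tilde\Lambda(I-\tilde\Lambda)^{-1}\bigr).
\]
In that case $E=\lim_kP^k=S^{-1}\diag(1,0)S$, so that
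$Z=S^{-1}\diag(1,(I-\tilde\Lambda)^{-1})S$ and $S^{-1}DS=Z-I-E/2$. As
$\Pi E=\pi^T\pi$, the displayed matrix is $\Sigma$.
\end{Rem}

\begin{proof}[Proof of Theorem~\ref{main}]
Skorokhod's representation theorem \cite[Theorem~6.7]{Bi} states that random
elements of a separable metric space which converge in law have copies, on one
probability space, which converge almost surely. Apply it to
Proposition~\ref{fclt}. The word $X_1\cdots X_n$ can be read off the jumps of
$B_n$, so each copy of $B_n$ comes with a word of length $n$ having the right
law, and \eqref{key} holds for this word. Convergence in $D([0,1],\bbr^m)$ to a
continuous limit is uniform, so we may assume that, almost surely, $B_n\to B$
uniformly. Fix such an outcome.

Let $u=nx_n$ and $v=ny_n$ attain the maximum in \eqref{Delta}. Then
\[
0\le\frac{\Delta_n}{\sqrt n}=\|B_n(y_n)-B_n(x_n)\|-\delta\sqrt n\,(y_n-x_n).
\]
The norm on the right is bounded in $n$, which forces $y_n-x_n\to0$. Since
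$B_n\to B$ uniformly and $B$ is uniformly continuous, the norm then tends to
$0$, and so does $\Delta_n/\sqrt n$. By \eqref{key} and \eqref{Lip},
$(V^r_n-n\nu_r)/\sqrt n\to\Phi_r(B)$ for every $r$. The vectors in \eqref{limit}
thus converge almost surely, and hence in law.
\end{proof}

Taking successive differences in \eqref{limit} gives the version for the
individual rows, which is Theorem~3.3 of \cite{HL}.

\begin{corollary}
Under the hypotheses of Theorem~\ref{main}, and with $\Phi_0=0$,
\[
\left(\frac{R^r_n-n\pi_{\tau(r)}}{\sqrt n}\right)_{1\le r\le m}
\Longrightarrow\bigl(\Phi_r(B)-\Phi_{r-1}(B)\bigr)_{1\le r\le m}.
\]
\end{corollary}

\section{Concluding Remarks}

The proof is complete. We end with four further consequences of the argument.

\medskip
\noindent\textbullet\quad The Markov property served only to prove
Proposition~\ref{fclt}. The convergence \eqref{limit} holds for any random words
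such that $B_n$ converges in law to a continuous process $B$, Gaussian or not.

\medskip
\noindent\textbullet\quad All joint moments converge in \eqref{limit}, as
anticipated in \cite[Section~6]{HL}. Indeed, let $b>0$ be a constant bounding
every $\|\xi_i\|$ and every $\|(W_u-W_v)PZ\|$. By \eqref{mart} and the maximal
form of the Azuma--Hoeffding inequality, applied to each coordinate,
\begin{equation}\label{azuma}
\bbp\Bigl(\max_{j\le k}\|T_{u+j}-T_u\|>b+y\Bigr)
\le 2m\exp\Bigl(-\frac{y^2}{2m^2b^2k}\Bigr),\qquad k\ge1,\ y>0 .
\end{equation}
By \eqref{Lip} and \eqref{key}, $|V^r_n-n\nu_r|\le5m^2\max_{k\le n}\|T_k\|$. The
left-hand side of \eqref{limit} therefore has sub-Gaussian tails, uniformly in
$n$.

\medskip
\noindent\textbullet\quad The error $\Delta_n$ is at most logarithmic. For $x>0$,
take $y=\delta k+x$ in \eqref{azuma}, so that $y^2\ge4\delta kx$, and sum over
the intervals of $\{1,\dots,n\}$ to get
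\[
\bbp(\Delta_n>b+x)\le2mn^2e^{-2\delta x/(mb)^2}.
\]
By the Borel--Cantelli lemma,
$V^r_n=n\nu_r+\sqrt n\,\Phi_r(B_n)+O(\log n)$ almost surely.

\medskip
\noindent\textbullet\quad Formula \eqref{Sigma} also gives the spectral
criterion of \cite[Theorem~4.2]{HL}. Let $P$ be doubly stochastic and normal,
for instance cyclic or symmetric, with eigenvalues
$1,\lambda_2,\dots,\lambda_m$. In an orthonormal eigenbasis of $P$, the matrix
$m\Sigma=Z+Z^T-I-E$ is diagonal, with entries $0$ and
$1+2\,{\rm Re}(\lambda_j/(1-\lambda_j))$, $2\le j\le m$. For independent uniform
letters it equals $I-E$, with entries $0,1,\dots,1$ in the same basis. Hence
$\Sigma$ is a multiple of the covariance matrix of the independent uniform case
exactly when ${\rm Re}(\lambda_j/(1-\lambda_j))$ takes the same value $\gamma$
for all $j\ge2$, and the factor is then $1+2\gamma$.

\end{document}
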